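\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of superintegrability for the nonseparable
Post--Winternitz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Post and Winternitz that the quantum
system with potential $\alpha y x^{-2/3}-5\hbar^2/(72x^2)$ is superintegrable
and nonseparable. After a change of time, the Heisenberg equations of motion
can be integrated as polynomials. The third and fourth order integrals are the
two constants of integration. Their commutator and their independence follow
in a few lines, and the same argument covers the classical system.
\end{abstract}

\section{Introduction}

We study a particle in the real Euclidean plane with Hamiltonian
\begin{equation}\label{H}
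H=\frac12(p_1^2+p_2^2)+V,\qquad
V=\frac{\alpha y}{x^{2/3}}-\frac{5\hbar^2}{72x^2},\qquad
\alpha\in\mathbb{R},\quad\alpha\neq0 .
\end{equation}
We work on either half-plane $x>0$ or $x<0$, with the real cube root. In the
quantum case $p_1=-i\hbar\partial_x$, $p_2=-i\hbar\partial_y$, and all
identities are identities of differential operators. In the classical case we
put $\hbar=0$ in $V$. We write $\{\ ,\ \}$ for the anticommutator and
$\{\ ,\ \}_P$ for the Poisson bracket.

Superintegrability means that there are two integrals of motion $X$ and $Y$,
polynomial in the momenta, such that $H,X,Y$ are independent. Classically the
independence is functional. Quantum integrals are required to be formally
Hermitian and algebraically independent: no nonzero polynomial in $H,X,Y$, with
its products symmetrized, may vanish.

The superintegrable systems first classified in the plane have second order
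integrals and are separable \cite{FMSUW}; see \cite{MPW} for a review. Post and
Winternitz \cite{PW} discovered that \eqref{H} has integrals of orders three and
four, although it separates in no coordinate system. Their proof rests on the
determining equations for general integrals of these orders, ten partial
differential equations in all. Campoamor-Stursberg, Cari\~nena and Ra\~nada
\cite{CCR} found a shorter route to the classical result. They observed that the
potential is a common limit of two integrable families of Holt type
\cite{Holt}. Their argument takes the cubic and quartic integrals of those
families as known, and it does not treat the quantum system.

The tools used below come from earlier work. The variables $x^{2/3}$,
$x^{1/3}p_1$ and the accompanying change of time belong to the coupling
constant metamorphosis between the Holt and H\'enon--Heiles systems
\cite{Hiet83,HGDR,Tsiganov}. The correction $-5\hbar^2/(72x^2)$ is known from
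the quantum Holt system \cite{Hiet84}. Keeping the Hamiltonian at the right end
of each product is the ordering rule of the quantum St\"ackel transform
\cite{KMP}.

The aim of this article is to show that for \eqref{H} these tools produce the
integrals outright. We need neither the higher order determining equations nor
an integral of any other system. The main calculation is to square one first
order operator. We also prove that there is no additional integral of order at
most two, a fact stated in \cite{PW} without calculation.

\section{Third and fourth order integrals}

\subsection{Equations of motion}

Put
\begin{equation}\label{QRK}
Q=x^{2/3},\qquad R=x^{1/3}p_1+\frac{i\hbar}{6}x^{-2/3},\qquad
K=p_1^2+2V=2H-p_2^2 .
\end{equation}
Both $Q$ and $R$ commute with $y$ and $p_2$. Since
$R=-i\hbar x^{-2/3}(x\partial_x-\frac16)$, we have
\[
R^2=-\hbar^2x^{-4/3}\Bigl(x\partial_x-\frac56\Bigr)
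\Bigl(x\partial_x-\frac16\Bigr)
=x^{2/3}\Bigl(p_1^2-\frac{5\hbar^2}{36x^2}\Bigr).
\]
Thus
\begin{equation}\label{basic}
QK=R^2+2\alpha y,\qquad [Q,R]=\tfrac23 i\hbar,\qquad
[H,p_2]=i\hbar\alpha Q^{-1}.
\end{equation}

For an operator $A$, let $A'$ be its time derivative multiplied on the left
by $Q$,
\[
A'=\frac{i}{\hbar}\,Q\,[H,A].
\]
Then $A$ is an integral if and only if $A'=0$. The Leibniz rule for commutators
gives
\begin{equation}\label{rules}
(AH)'=A'H,\qquad\text{and}\qquad (AB)'=A'B+AB'\quad\text{if }[Q,A]=0 .
\end{equation}
For $A=Q$ and for $A=R$, the first relation in \eqref{basic} shows that
\[
2Q[H,A]=Q[K,A]=[QK,A]-[Q,A]K=[R^2,A]-[Q,A]K .
\]
The other two relations in \eqref{basic} now give the equations of motion
\begin{equation}\label{motion}
p_2'=-\alpha,\qquad R'=\tfrac13K=\tfrac13(2H-p_2^2),\qquad Q'=\tfrac23R .
\end{equation}

\subsection{The constants of integration}

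The system \eqref{motion} is triangular and can be integrated from left to
right. By \eqref{rules},
\begin{align*}
(p_2^3-6p_2H)'&=3\alpha K=(9\alpha R)',\\
(p_2^4-4p_2^2H)'&=4\alpha p_2K=(12\alpha p_2R+18\alpha^2Q)' .
\end{align*}
Hence $H$ commutes with
\begin{align}
X&=6p_2H-p_2^3+9\alpha R,\label{X}\\
Y&=4H^2-4p_2^2H+p_2^4-12\alpha p_2R-18\alpha^2Q.\label{Y}
\end{align}
The term $4H^2$ is included to match the normalization of \cite{PW}.

To put these operators in symmetric form, note that \eqref{QRK} and
\eqref{basic} give
\begin{align*}
\{x^{1/3},p_1\}&=2R-\tfrac23i\hbar Q^{-1},\\
\{K,p_2\}&=4p_2H-2p_2^3+2i\hbar\alpha Q^{-1},\\
K^2&=4H^2-4p_2^2H+p_2^4-4i\hbar\alpha p_2Q^{-1}.
\end{align*}
The terms in $Q^{-1}$ cancel in the following combinations, and we obtain
\begin{equation}\label{sym}
\begin{aligned}
X&=\tfrac32\{K,p_2\}+2p_2^3+\tfrac92\alpha\{x^{1/3},p_1\},\\
Y&=K^2-6\alpha\{x^{1/3},p_1\}p_2-18\alpha^2Q .
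\end{aligned}
\end{equation}
In particular, $X$ and $Y$ are formally Hermitian.

To find their commutator, write \eqref{Y} as $Y=\sum_{k=0}^2A_kH^k$, where the
$A_k$ are polynomials in $p_2,R,Q$. Each $A_k$ commutes with $p_2$, so
\eqref{X} gives $[X,A_k]=6p_2[H,A_k]+9\alpha[R,A_k]$. The only term of the
$A_k$ that fails to commute with $R$ is $-18\alpha^2Q$ in $A_0$. Therefore
\begin{equation}\label{XY}
[X,Y]=\sum_k[X,A_k]H^k=6p_2[H,Y]-162\alpha^3[R,Q]=108\,i\hbar\,\alpha^3 .
\end{equation}

The classical calculation is the same, with $[A,B]/(i\hbar)$ replaced by
$\{A,B\}_P$ and with $\hbar=0$ elsewhere. Here $R=x^{1/3}p_1$ and
$A'=Q\{A,H\}_P$, and the identity $QK=R^2+2\alpha y$ is immediate. The result is
\begin{equation}\label{Poisson}
\{H,X\}_P=\{H,Y\}_P=0,\qquad \{X,Y\}_P=108\alpha^3 .
\end{equation}

\section{Second order integrals}

\subsection{Determining equations}\label{second}

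We show that, on any connected open subset of the half-plane, every classical
or quantum integral of order at most two has the form $\lambda H+\mu$ with
constant $\lambda,\mu$. The method is the usual one of Bertrand and Darboux.

Write the integral as $S+N$, where
\[
S=p_1ap_1+p_1bp_2+p_2bp_1+p_2cp_2+W,\qquad
N=\tfrac12\{u,p_1\}+\tfrac12\{v,p_2\},
\]
and $a,b,c,W,u,v$ are smooth functions of $x,y$. Transposition, which sends
$p_j$ to $-p_j$ and reverses products, fixes $H$ and $S$ and changes the sign
of $N$. So $S$ and $N$ are integrals separately.

The third order terms in the bracket of $H$ with $S$ give
$a_x=c_y=a_y+2b_x=c_x+2b_y=0$. Hence, for some constants $k_j$,
\[
a=k_1y^2+2k_2y+k_4,\qquad c=k_1x^2+2k_3x+k_5,\qquad
b=-k_1xy-k_2x-k_3y+k_6 .
\]
The first order terms give
\begin{equation}\label{W}
W_x=2(aV_x+bV_y),\qquad W_y=2(bV_x+cV_y).
\end{equation}
(The additional first order terms in the quantum case are third derivatives of
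$a,b,c$, and these vanish.) Equating the mixed derivatives of $W$, we find
\[
(a-c)V_{xy}+b(V_{yy}-V_{xx})-3b_xV_x+3b_yV_y=0 .
\]
The $\hbar^2$ term of $V$ contributes a rational function to the left side. The
term $\alpha yx^{-2/3}$ contributes $\frac19\alpha x^{-8/3}$ times the polynomial
\[
27x^2b_y+18xy\,b_x-10y\,b-6x(a-c).
\]
Since $x^{-8/3}$ is not a rational function, this polynomial is identically
zero. Setting $x=0$ in it gives $k_3=k_6=0$, and division by $-x$ then leaves
\[
k_1(21x^2+14y^2)+20k_2y+6(k_4-k_5)=0 .
\]
So $b=0$ and $a=c=k_4$. By \eqref{W}, $S-2k_4H$ is constant.

Finally, $N^2$ is an integral of the same form as $S$, with
$(a,b,c)=(u^2,uv,v^2)$. By what was just proved, $uv=0$ and $u^2=v^2$. Hence
$N=0$.

\subsection{Superintegrability and nonseparability}

We can now state the two theorems of \cite{PW} and complete their proof. In
both, $\alpha$ is real and nonzero.

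\begin{theorem}
The operators
\begin{align*}
H&=\frac12(p_1^2+p_2^2)+\frac{\alpha y}{x^{2/3}}-\frac{5\hbar^2}{72x^2},\\
X&=3p_1^2p_2+2p_2^3+\Bigl\{\frac{9\alpha}{2}x^{1/3},p_1\Bigr\}
 +\Bigl\{\frac{3\alpha y}{x^{2/3}}-\frac{5\hbar^2}{24x^2},p_2\Bigr\},\\
Y&=p_1^4+\Bigl\{\frac{2\alpha y}{x^{2/3}}-\frac{5\hbar^2}{36x^2},p_1^2\Bigr\}
 -\{6\alpha x^{1/3},p_1p_2\}\\
&\qquad-\frac{2\alpha^2(9x^2-2y^2)}{x^{4/3}}
 -\frac{5\alpha\hbar^2y}{9x^{8/3}}+\frac{25\hbar^4}{1296x^4}
\end{align*}
form a quantum superintegrable system, with $[X,Y]=108\,i\hbar\,\alpha^3$.
There is no coordinate system in which its Schr\"odinger equation separates
multiplicatively.
\end{theorem}

\begin{theorem}
The functions
\begin{align*}
H&=\frac12(p_1^2+p_2^2)+\frac{\alpha y}{x^{2/3}},\\
X&=3p_1^2p_2+2p_2^3+9\alpha x^{1/3}p_1+\frac{6\alpha y}{x^{2/3}}p_2,\\
Y&=p_1^4+\frac{4\alpha y}{x^{2/3}}p_1^2-12\alpha x^{1/3}p_1p_2
 -\frac{2\alpha^2(9x^2-2y^2)}{x^{4/3}}
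\end{align*}
form a classical superintegrable system, with $\{X,Y\}_P=108\alpha^3$. There is
no coordinate system in which its Hamilton--Jacobi equation separates
additively.
\end{theorem}

\noindent{\bf Proof:}
The displayed $X$ and $Y$ are \eqref{sym} with $K=p_1^2+2V$ and
$K^2=p_1^4+\{2V,p_1^2\}+4V^2$ written out. They are therefore integrals,
formally Hermitian in the quantum case, and their brackets are given by
\eqref{XY} and \eqref{Poisson}.

Suppose that a nontrivial operator relation $\sum c_{jkl}H^jX^kY^l=0$ holds. By
\eqref{XY}, the maps $[\,\cdot\,,Y]$ and $[X,\,\cdot\,]$ act on such ordered
polynomials as nonzero multiples of $\partial/\partial X$ and
$\partial/\partial Y$. Choose $c_{jkl}\neq0$ with $k+l$ maximal, and apply these
maps $k$ and $l$ times respectively. We get $f(H)=0$ for a nonzero polynomial
$f$. This is impossible, because $H^j$ has order exactly $2j$. By \eqref{XY}
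again, a symmetrized monomial differs from the ordered one by ordered monomials
of lower degree. So no nonzero symmetrized polynomial vanishes either.

In the classical case, suppose that $\lambda\,dH+\mu\,dX+\nu\,dY=0$ at a point
of phase space. Evaluating on the Hamiltonian vector fields of $X$ and $Y$ gives
$\nu=\mu=0$, by \eqref{Poisson}. Then $\lambda=0$, since $H_y=\alpha/Q\neq0$.
The three functions are thus independent at every point.

For nonseparability we use the same standard criterion as \cite{PW}. If the
Hamilton--Jacobi or Schr\"odinger equation of a Hamiltonian
$\frac12(p_1^2+p_2^2)+V(x,y)$ separates in some local coordinates on the plane,
orthogonal or not, then there is a local classical, respectively quantum,
integral of order at most two that is not of the form $\lambda H+\mu$
\cite{Benenti,BCR}. Section~\ref{second} excludes such an integral.
\hfill$\square$

\section{Conclusion}

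The superintegrability of \eqref{H} comes from the three equations
\eqref{motion}. Classically they say that, in the time $\tau$ defined by
$dt=x^{2/3}d\tau$, the quantities $p_2$, $x^{1/3}p_1$ and $x^{2/3}$ are
polynomials of degrees one, three and four. This explains the orders of $X$
and $Y$. Chen, Kalnins, Li and Miller \cite{CKLM} went in the opposite
direction, deducing a parametrization of the classical trajectories from the
known integrals.

The same three equations hold for operators because the quantum correction,
with coefficient $\frac5{72}=\frac12\cdot\frac16\cdot\frac56$, completes
$x^{2/3}p_1^2$ to the square $R^2$. In the ordering \eqref{X}, \eqref{Y} the
integrals then need no further correction. All the $\hbar^2$ and $\hbar^4$ terms
in Theorem~1 arise from expanding $K$ and $K^2$.

As in \cite{PW}, nonseparability refers to coordinates on the plane. Separation
by canonical transformations that mix positions and momenta is a different
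question, studied for potentials of this type in \cite{TT}.

\end{document}
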